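\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
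\newcommand{\wt}{\widetilde}
\newcommand{\III}{\mathrm{III}}

\title[A short proof of self-testing for embezzlement]{A short proof of self-testing for exact entanglement embezzlement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Harris's theorem that all exact embezzlement protocols for a state $\varphi=\sum_{i=0}^{d-1}\alpha_i e_i\otimes e_i$ of full Schmidt rank are unitarily equivalent after compression. The expectation of a word in one party's operators obeys a rotation rule and a cancellation rule, and these two rules leave no shortest word on which two protocols could disagree. No structure theory of Cuntz algebras is used. The Cuntz relations and the uniqueness of the associated state on $\cO_d\otimes\cO_d$ follow as corollaries. We also give a direct proof that the compressed algebra is the approximately finite-dimensional Type $\III_\lambda$ factor determined by the Schmidt coefficients, in which a zero--one argument takes the place of Izumi's results on quasi-free states.
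\end{abstract}

\maketitle

\section{Introduction}

Two separated parties, Alice and Bob, cannot create entanglement by local operations. With the help of a shared catalyst they can appear to do so: van Dam and Hayden \cite{VH03} showed that any entangled state can be extracted, to any accuracy, from a suitable catalyst that is left almost unchanged. This is called embezzlement. It cannot be done without error in a tensor product model, but it can if the two parties' operations are only required to commute \cite{CLP17,HP17}. To describe the exact task, fix $d\geq 2$ and a unit vector $\varphi=\sum_{i=0}^{d-1}\alpha_i e_i\otimes e_i$ with all $\alpha_i>0$. A protocol consists of a von Neumann algebra $\cM\subseteq\cB(\cH)$, a unit vector $\psi\in\cH$, and contractions $R\in M_d\otimes\cM$ and $T\in\cM'\otimes M_d$ such that
\begin{equation}\label{eq:embezzle}
(R\otimes I_d)(I_d\otimes T)(e_0\otimes\psi\otimes e_0)=\sum_{i=0}^{d-1}\alpha_i\, e_i\otimes\psi\otimes e_i .
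\end{equation}

Several recent papers ask what embezzlement forces on the catalyst. Van Luijk, Stottmeister, Werner and Wilming \cite{LSWW24} related it to the classification of Type $\III$ factors, and Liu \cite{Li25} showed that an exact catalyst contains infinitely many copies of the target state. Harris \cite{Ha26} then proved that \eqref{eq:embezzle} is a self-test, in the unique-state sense of \cite{PSZZ24}. Paddock and Schmidt \cite{PS26} have since used his result to obtain a commuting operator self-test from a nonlocal game.

The purpose of this paper is to give a simpler proof of Harris's theorem. Only the first block columns $R_i=R_{i0}$ and $T_i=T_{i0}$ enter \eqref{eq:embezzle}. Let $\cN$ be the von Neumann algebra generated by $R_0,\dots,R_{d-1}$, let $P$ and $P'$ be the support projections of the vector state of $\psi$ on $\cN$ and on $\cN'$, and put
\begin{equation}\label{eq:notation}
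Q=PP',\qquad V_i=QR_i^*Q,\qquad W_i=QT_i^*Q .
\end{equation}
Compressions by $Q$ are regarded as acting on $Q\cH$. The objects attached to a second protocol carry a tilde. The following is \cite[Theorem~3.5]{Ha26}.

\begin{customtheorem}{\ref{thm:selftest}}
For any two bipartite exact embezzlement protocols $(R,T,\psi)$ and $(\wt R,\wt T,\wt\psi)$ for $\varphi$, there is a unitary $U:Q\cH\to\wt Q\wt\cH$ such that
\begin{enumerate}
\item $U\psi=\wt\psi$;
\item $UV_iU^*=\wt V_i$ and $UW_iU^*=\wt W_i$ for every $i$;
\item $U(Q\cN Q)U^*=\wt Q\wt\cN\wt Q$ and $U(Q\cN'Q)U^*=\wt Q\wt\cN'\wt Q$.
\end{enumerate}
\end{customtheorem}

The proof in \cite{Ha26}, which is the only one we know of, first finds the structure of a protocol and then computes its state. It establishes the Cuntz relations on the support of the state, passes between bipartite protocols, monopartite protocols and their compressions, and finds the block form of $R$ relative to $P$. It then evaluates the state on the Cuntz algebra $\cO_d$, and finally on $\cO_d\otimes\cO_d$, by cases on the lengths of words.

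None of these steps is needed if one compares two protocols directly, on arbitrary words in the uncompressed operators $R_i$ and $R_i^*$. Rotating such a word multiplies its expectation by a known nonzero constant, and a final pair $R_iR_j^*$ can be cancelled. A word with both starred and unstarred letters can therefore be shortened. Any other nonempty word is returned to itself by a full rotation, with a constant different from $1$, and so has expectation zero. Hence all protocols have the same moments. Bob's words applied to $\psi$ are multiples of Alice's, which both identifies $Q$ and removes the need for mixed moments. The complete proof consists of Section~\ref{sec:words}, Proposition~\ref{prop:moments} and the short construction of $U$ that follows it.

The rotation rule also gives a direct proof of the other theorem highlighted in \cite{Ha26}, namely Theorem~4.9 there. Let $G_\varphi$ be the closed subgroup of the multiplicative group $\bR^+$ generated by $\alpha_0^2,\dots,\alpha_{d-1}^2$. Monopartite protocols are recalled in Definition~\ref{def:mono}, and AFD stands for approximately finite-dimensional.

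\begin{customtheorem}{\ref{thm:type}}
For every monopartite or bipartite exact embezzlement protocol for $\varphi$, the algebra $Q\cN Q$ is an AFD factor with separable predual.
\begin{enumerate}
\item If $G_\varphi$ is countable, it is the unique such factor of Type $\III_\lambda$, where $\lambda=\max(G_\varphi\cap(0,1))$, and $\lambda^{m_0}+\dots+\lambda^{m_{d-1}}=1$ for some positive integers $m_i$.
\item If $G_\varphi$ is uncountable, then $G_\varphi=\bR^+$ and it is the unique such factor of Type $\III_1$.
\end{enumerate}
\end{customtheorem}

The key point here is that the centralizer of the state is a factor. In \cite{Ha26} this is deduced from a relative commutant theorem of Izumi \cite{Iz93}, to whom the computation of the type of a quasi-free state on $\cO_d$ is due. We prove it directly, and quote only general modular theory and the classification of injective factors.

The results of this paper are Harris's, and several ingredients of the proofs have earlier sources. The identities that move an operator from Alice to Bob, and the cycling of a word without stars, appear in \cite[Lemmas~2.6, 3.1 and~3.3]{Ha26}. Deriving a trace-like identity from such transfers is familiar from synchronous games \cite{PSSTW16}. Our rotation rule is a KMS condition, and the way we use it is modelled on the uniqueness of KMS states on $\cO_d$, due to Olesen and Pedersen \cite{OP78} and Evans \cite{Ev80}. The simplification comes from running this argument on free words, before any operator relation is known. The centralizer argument adapts the Hewitt--Savage zero--one law \cite{HS55}. No result of \cite{Ha26} or \cite{Iz93} is assumed.

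The paper is organized as follows. Section~\ref{sec:words} derives the two rules and identifies $Q$. Section~\ref{sec:selftest} proves the self-testing theorem, and then recovers the Cuntz algebra and monopartite statements. Section~\ref{sec:type} determines the factor.

\section{Exact embezzlement and words}\label{sec:words}

In this section we collect the three consequences of \eqref{eq:embezzle} on which everything else rests. Inner products are linear in the first variable, von Neumann algebras contain the identity, and the indices $i,j$ run over $\{0,\dots,d-1\}$. Since $d\geq2$, we have $0<\alpha_i<1$ for all $i$. We write $\omega=\la(\cdot)\psi,\psi\ra$.

\begin{definition}
A \textbf{bipartite exact embezzlement protocol} for $\varphi$ in $(\cM,\cM',\cH)$ is a triple $(R,T,\psi)$ in which $R\in M_d\otimes\cM$ and $T\in\cM'\otimes M_d$ are contractions, $\psi\in\cH$ is a unit vector, and \eqref{eq:embezzle} holds.
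\end{definition}

Fix such a protocol. Comparing coefficients in \eqref{eq:embezzle}, and using that $R$ and $T$ are contractions, we see that the operators $R_i\in\cM$ and $T_i\in\cM'$ satisfy
\begin{equation}\label{eq:columns}
R_iT_j\psi=\delta_{ij}\alpha_i\psi,\qquad \sum_iR_i^*R_i\leq I,\qquad \sum_iT_i^*T_i\leq I .
\end{equation}
Conversely, operators $R_i\in\cM$ and $T_i\in\cM'$ satisfying \eqref{eq:columns} give a protocol when the other columns are filled with zeros. Note that \eqref{eq:columns} is symmetric in the two parties.

A \textbf{word} is a finite, possibly empty, product of the formal letters $r_i$ and $r_i^*$. The word $x^*$ is obtained by reversing $x$ and exchanging each $r_i$ with $r_i^*$. Substituting $R_i$ for $r_i$ in $x$ gives an operator $x(R)$, and substituting $T_i$ gives $x(T)$. The \textbf{weight} $c(x)>0$ is defined by
\[
c(r_i)=\alpha_i,\qquad c(r_i^*)=\alpha_i^{-1},\qquad c(xy)=c(x)c(y).
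\]
In particular, $c(x^*)=c(x)^{-1}$.

\begin{lemma}\label{lem:transfer}
For every word $x$,
\[
x(R)\psi=c(x)\,x^*(T)\psi\qquad\text{and}\qquad x(T)\psi=c(x)\,x^*(R)\psi .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:columns}, $\la R_i\psi,T_i^*\psi\ra=\alpha_i$ and $\|T_i^*\|\leq1$, so
\[
\sum_i\|R_i\psi-\alpha_iT_i^*\psi\|^2=\sum_i\|R_i\psi\|^2+\sum_i\alpha_i^2\|T_i^*\psi\|^2-2\sum_i\alpha_i^2\leq 1+1-2=0 .
\]
Thus $R_i\psi=\alpha_iT_i^*\psi$, and by symmetry $T_i\psi=\alpha_iR_i^*\psi$. This is the first identity for $x=r_i$ and for $x=r_i^*$. If that identity holds for $x$ and $y$, then it holds for $xy$, because
\[
x(R)y(R)\psi=c(y)\,y^*(T)x(R)\psi=c(x)c(y)\,y^*(T)x^*(T)\psi .
\]
So it holds for all words. The second identity is the first one applied to $x^*$.
\end{proof}

We can now state the rotation rule and the cancellation rule.

\begin{lemma}\label{lem:rules}
For every word $x$, every $X\in\cM$ and all $i,j$,
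\begin{align}
\omega(X\,x(R))&=c(x)^2\,\omega(x(R)\,X),\label{eq:rotate}\\
R_iR_j^*\psi&=\delta_{ij}\psi .\label{eq:cancel}
\end{align}
\end{lemma}

\begin{proof}
Since $X$ commutes with $x^*(T)$, two applications of Lemma~\ref{lem:transfer} give
\[
\la X\,x(R)\psi,\psi\ra=c(x)\la X\psi,x(T)\psi\ra=c(x)^2\la X\psi,x^*(R)\psi\ra ,
\]
which is \eqref{eq:rotate}. Also, $R_iR_j^*\psi=\alpha_j^{-1}R_iT_j\psi=\delta_{ij}\psi$.
\end{proof}

It remains to identify the compression in \eqref{eq:notation}. Recall that the support projections $P\in\cN$ and $P'\in\cN'$ have ranges $\overline{\cN'\psi}$ and $\overline{\cN\psi}$, respectively. We set $\cK=\overline{\cN\psi}$.

\begin{lemma}\label{lem:subspace}
The vectors $x(R)\psi$ span a dense subspace of $\cK$, and so do the vectors $x(T)\psi$. The space $\cK$ reduces every $R_i$ and $T_i$, and $Q=P'$ is the projection onto $\cK$. Consequently $V_i=R_i^*|_{\cK}$ and $W_i=T_i^*|_{\cK}$.
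\end{lemma}

\begin{proof}
The operators $x(R)$ span a strongly dense $*$-subalgebra of $\cN$, so the vectors $x(R)\psi$ have closed span $\cK$. By Lemma~\ref{lem:transfer}, the vectors $x(T)\psi$ have the same span. The first description shows that $\cK$ is invariant under $R_i$ and $R_i^*$, and the second that it is invariant under $T_i$ and $T_i^*$. Since $x(T)\in\cM'\subseteq\cN'$, the second description also gives $\cK\subseteq\overline{\cN'\psi}$. Hence $P'\leq P$, and $Q=P'$.
\end{proof}

\section{Self-testing}\label{sec:selftest}

In this section we show that Alice's moments do not depend on the protocol, and deduce the main theorem.

\begin{proposition}\label{prop:moments}
If $(R,T,\psi)$ and $(\wt R,\wt T,\wt\psi)$ are bipartite exact embezzlement protocols for $\varphi$, then $\omega(x(R))=\wt\omega(x(\wt R))$ for every word $x$.
\end{proposition}

\begin{proof}
Put $f(x)=\omega(x(R))-\wt\omega(x(\wt R))$. Then $f$ vanishes on the empty word, and by Lemma~\ref{lem:rules},
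\[
f(yx)=c(x)^2f(xy)\qquad\text{and}\qquad f(yr_ir_j^*)=\delta_{ij}f(y)
\]
for all words $x,y$. Suppose that $f\neq0$, and let $x$ be a shortest word with $f(x)\neq0$. Taking $y$ empty in the first relation shows that $c(x)=1$. As $x$ is nonempty and every $\alpha_i<1$, the word $x$ must contain both starred and unstarred letters. Some cyclic rotation of $x$ therefore has the form $yr_ir_j^*$. The first relation gives $f(yr_ir_j^*)\neq0$, and then the second gives $f(y)\neq0$. But $y$ is shorter than $x$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:selftest}
For any two bipartite exact embezzlement protocols $(R,T,\psi)$ and $(\wt R,\wt T,\wt\psi)$ for $\varphi$, there is a unitary $U:Q\cH\to\wt Q\wt\cH$ such that
\begin{enumerate}
\item $U\psi=\wt\psi$;
\item $UV_iU^*=\wt V_i$ and $UW_iU^*=\wt W_i$ for every $i$;
\item $U(Q\cN Q)U^*=\wt Q\wt\cN\wt Q$ and $U(Q\cN'Q)U^*=\wt Q\wt\cN'\wt Q$.
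\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:moments}, the inner product $\la x(R)\psi,y(R)\psi\ra=\omega((y^*x)(R))$ is the same in both protocols. By Lemma~\ref{lem:subspace}, there is therefore a unitary $U:Q\cH\to\wt Q\wt\cH$ with
\[
U\,x(R)\psi=x(\wt R)\wt\psi\quad\text{for every word }x.
\]
By Lemma~\ref{lem:transfer}, it also satisfies $U\,x(T)\psi=x(\wt T)\wt\psi$. The empty word gives (1). Replacing $x$ by $r_i^*x$ in these two formulas shows that $UV_i=\wt V_iU$ and $UW_i=\wt W_iU$ on dense subspaces, which gives (2). Finally, since $Q\in\cN'$, the algebra $Q\cN Q=\cN|_{\cK}$ is the von Neumann algebra generated by the $V_i$, and $Q\cN'Q$ is its commutant on $\cK$. So (3) follows from (2).
\end{proof}

The rest of this section shows that the accompanying statements of \cite{Ha26} come at little extra cost. Recall that isometries $V_0,\dots,V_{d-1}$ are \textbf{Cuntz isometries} if $\sum_iV_iV_i^*=I$, and that $\cO_d$ is the universal $C^*$-algebra generated by Cuntz isometries $v_0,\dots,v_{d-1}$ \cite{Cu77}.

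\begin{corollary}\label{cor:cuntz}
In any bipartite exact embezzlement protocol for $\varphi$,
\begin{equation}\label{eq:quasifree}
\omega(R_i^*XR_j)=\delta_{ij}\alpha_i^2\,\omega(X)\qquad\text{for all }X\in\cM\text{ and all }i,j.
\end{equation}
The vector $\psi$ is cyclic and separating for $Q\cN Q$ on $\cK$, and both $(V_i)$ and $(W_i)$ are families of Cuntz isometries on $\cK$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rules}, $\omega(R_i^*XR_j)=\alpha_j^2\la X\psi,R_iR_j^*\psi\ra=\delta_{ij}\alpha_i^2\omega(X)$. The vector $\psi$ is cyclic by the definition of $\cK$. It is separating because the operators $x(T)|_{\cK}$ commute with $Q\cN Q$ and the vectors $x(T)\psi$ have dense span. So \eqref{eq:cancel} gives $V_i^*V_j=\delta_{ij}I$. Then $I-\sum_iV_iV_i^*$ is a projection, and its expectation is $1-\sum_i\alpha_i^2=0$ by \eqref{eq:quasifree}, so it vanishes. Exchanging the parties does not change $\cK$, by Lemma~\ref{lem:subspace}, so the same relations hold for the $W_i$.
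\end{proof}

\begin{corollary}\label{cor:state}
Exactly one state $s$ on $\cO_d\otimes_{\max}\cO_d$ satisfies $s(v_i\otimes v_j)=\delta_{ij}\alpha_i$ for all $i,j$.
\end{corollary}

\begin{proof}
Protocols for $\varphi$ exist \cite{CLP17,HP17}, and each gives such a state by Corollary~\ref{cor:cuntz} and \eqref{eq:columns}. Conversely, given $s$, let $(\pi,\cH,\psi)$ be its GNS representation, and put $R_i=\pi(v_i^*\otimes1)$ and $T_j=\pi(1\otimes v_j^*)$. The tuples $(R_iT_j\psi)_{i,j}$ and $(\delta_{ij}\alpha_i\psi)_{i,j}$ are unit vectors in $\cH^{d^2}$ with inner product $1$, so they are equal. Thus \eqref{eq:columns} holds, with $\cM=\pi(\cO_d\otimes1)''$. By Lemma~\ref{lem:transfer} and Proposition~\ref{prop:moments}, the numbers $\omega(x(R)y(T))=c(y)\,\omega((xy^*)(R))$ depend only on $\varphi$, and they determine $s$.
\end{proof}

Equation \eqref{eq:quasifree} does not mention Bob, and Harris takes it as the definition of embezzlement by one party.

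\begin{definition}\label{def:mono}
A \textbf{monopartite exact embezzlement protocol} for $\varphi$ in $(\cM,\cH)$ is a pair $(R,\psi)$ in which $R\in M_d\otimes\cM$ is a contraction, $\psi\in\cH$ is a unit vector, and \eqref{eq:quasifree} holds.
\end{definition}

Bob can always be restored. The operators below are those of \cite[Theorem~2.9]{Ha26}, with a shorter verification.

\begin{proposition}\label{prop:mono}
Every monopartite exact embezzlement protocol $(R,\psi)$ for $\varphi$ in $(\cM,\cH)$ extends to a bipartite one $(R,T,\psi)$ in $(\cM,\cM',\cH)$.
\end{proposition}

\begin{proof}
Let $\cL=\overline{\cM\psi}$. By \eqref{eq:quasifree}, $\la XR_j\psi,YR_i\psi\ra=\delta_{ij}\alpha_i^2\la X\psi,Y\psi\ra$ for $X,Y\in\cM$. So the formulas $B_j(X\psi)=\alpha_j^{-1}XR_j\psi$ define isometries of $\cL$ with mutually orthogonal ranges, and these commute with the action of $\cM$. Extend them by zero on $\cL^\perp$. Since $\cL$ reduces $\cM$, the operators $T_j=B_j^*$ lie in $\cM'$. They satisfy $\sum_jT_j^*T_j\leq I$ and
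\[
R_iT_j\psi=B_j^*R_i\psi=\alpha_iB_j^*B_i\psi=\delta_{ij}\alpha_i\psi .
\]
Hence \eqref{eq:columns} holds.
\end{proof}

The objects $\cN$, $Q$ and $V_i$ depend only on $(R,\psi)$. Therefore Theorem~\ref{thm:selftest}, with the $W_i$ omitted, holds for monopartite protocols as well.

\section{The Type $\III$ factor of a protocol}\label{sec:type}

In this section we identify $\cN_0=Q\cN Q$. By Proposition~\ref{prop:mono} we may fix a bipartite protocol, and we restrict all operators to $\cK$. This space is separable by Lemma~\ref{lem:subspace}, and $\psi$ is cyclic and separating for $\cN_0$ by Corollary~\ref{cor:cuntz}. We use three standard results, each valid for any von Neumann algebra $\cN_0$ on a separable space $\cK$ with a cyclic and separating unit vector $\psi$.

\begin{enumerate}
\item[(A)] (Tomita--Takesaki theory; see \cite[Chapters VI and VIII]{Ta03}.) The map $X\psi\mapsto X^*\psi$, $X\in\cN_0$, has a closure $S=J\Delta^{1/2}$, where $\Delta=S^*S$ and $J$ is an antiunitary involution. One has $S^*Y\psi=Y^*\psi$ for $Y\in\cN_0'$, and $J\cN_0'J=\cN_0$. The fixed point algebra of the modular group is the \textbf{centralizer}
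\[
\cC=\{X\in\cN_0:\omega(XY)=\omega(YX)\text{ for all }Y\in\cN_0\}.
\]
\item[(B)] (Connes \cite[Section~3]{Co73}.) If $\cN_0$ and $\cC$ are factors, then Connes' $S$-invariant of $\cN_0$ is the spectrum $\sigma(\Delta)$. Thus $\cN_0$ has Type $\III_\lambda$, $0<\lambda<1$, if $\sigma(\Delta)=\{0\}\cup\lambda^{\bZ}$, and Type $\III_1$ if $\sigma(\Delta)=[0,\infty)$.
\item[(C)] (Connes \cite{Co76}, Haagerup \cite{Haa87}.) If $\cN_0$ is a factor that is \textbf{injective}, meaning the range of a norm one projection on $\cB(\cK)$, then it is AFD. For each $0<\lambda\leq1$ there is, up to isomorphism, just one AFD factor of Type $\III_\lambda$ with separable predual.
\end{enumerate}

For a finite string $\mu=\mu_1\cdots\mu_n$ of indices, we write $|\mu|=n$, $V_\mu=V_{\mu_1}\cdots V_{\mu_n}$, $\alpha_\mu=\alpha_{\mu_1}\cdots\alpha_{\mu_n}$ and $p_\mu=V_\mu V_\mu^*$. By Corollary~\ref{cor:cuntz}, the projections $p_\mu$ with $|\mu|=n$ sum to $I$, and $\omega(p_\mu)=\alpha_\mu^2$. Since $V_i^*V_j=\delta_{ij}I$, each $x(R)$ is either zero or of the form $V_\mu V_\nu^*$. So the vectors $V_\mu V_\nu^*\psi$ have dense span in $\cK$. Note that $V_\mu V_\nu^*$ is given by a word of weight $\alpha_\nu/\alpha_\mu$.

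We begin with the modular operator, computed as in \cite[Proposition~4.1]{Ha26}.

\begin{lemma}\label{lem:spectrum}
The spectrum of $\Delta$ is $G_\varphi\cup\{0\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transfer} and (A), $S\,x(R)\psi=c(x)^{-1}x(T)\psi$ and $S^*x(T)\psi=c(x)^{-1}x(R)\psi$. Hence
\[
\Delta\,V_\mu V_\nu^*\psi=(\alpha_\mu/\alpha_\nu)^2\,V_\mu V_\nu^*\psi .
\]
These vectors are nonzero, as $\psi$ is separating, and they have dense span. So the spectrum of the self-adjoint operator $\Delta$ is the closure in $[0,\infty)$ of the set of numbers $(\alpha_\mu/\alpha_\nu)^2$. This set is the group generated by the $\alpha_i^2$.
\end{proof}

The next lemma replaces the appeal to \cite{Iz93}.

\begin{lemma}\label{lem:centralizer}
The centralizer $\cC$ is a factor, and so is $\cN_0$.
\end{lemma}

\begin{proof}
The center of $\cN_0$ is contained in the center of $\cC$, so it is enough to treat $\cC$. Let $Z$ be central in $\cC$; after subtracting a scalar, we may assume that $\omega(Z)=0$. The functional $\tau=\omega(Z\,\cdot)$ satisfies $\tau(XY)=\tau(YX)$ for $X,Y\in\cC$. We will show that $\tau(V_\mu V_\nu^*)=0$ for all $\mu,\nu$. Then $Z^*\psi$ is orthogonal to a dense subspace of $\cK$, and $Z=0$ because $\psi$ is separating.

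Let $X=V_\mu V_\nu^*$. If $\alpha_\mu\neq\alpha_\nu$, then \eqref{eq:rotate} and $Z\in\cC$ give $\tau(X)=(\alpha_\nu/\alpha_\mu)^2\tau(X)$, so $\tau(X)=0$. If $\alpha_\mu=\alpha_\nu$, then \eqref{eq:rotate} shows that $X\in\cC$; in particular, every $p_\mu$ lies in $\cC$. If moreover $\mu\neq\nu$, then neither string is an initial segment of the other, since every $\alpha_i<1$. In that case $V_\nu^*V_\mu=0$, and $\tau(X)=\tau(p_\mu X)=\tau(Xp_\mu)=0$.

It remains to show that $\tau(p_\mu)=0$ when $n=|\mu|\geq1$. For any string $\rho$, the operator $Y=V_{\rho\mu}V_{\mu\rho}^*$ lies in $\cC$, so $\tau(p_{\rho\mu})=\tau(YY^*)=\tau(Y^*Y)=\tau(p_{\mu\rho})$. The projections $q_k=\sum_{|\rho|=kn}p_{\rho\mu}$, $k\geq0$, therefore satisfy
\[
\tau(q_k)=\sum_{|\rho|=kn}\tau(p_{\mu\rho})=\tau(p_\mu).
\]
On the other hand, they behave like independent events. Indeed, $\omega(q_k)=\alpha_\mu^2$, and for $k<l$,
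\[
\omega(q_kq_l)=\sum_{|\rho|=kn}\ \sum_{|\eta|=(l-k-1)n}\omega(p_{\rho\mu\eta\mu})=\alpha_\mu^4 .
\]
So the vectors $\xi_k=(q_k-\alpha_\mu^2I)\psi$ form a bounded orthogonal sequence, which tends weakly to zero. As $\omega(Z)=0$, we obtain $\tau(p_\mu)=\tau(q_k)=\la\xi_k,Z^*\psi\ra\to0$.
\end{proof}

Injectivity follows by averaging, from the well-known description of the commutant of Cuntz isometries as a fixed point set (see \cite{BJKW00}).

\begin{lemma}\label{lem:injective}
The algebra $\cN_0$ is injective.
\end{lemma}

\begin{proof}
The map $\Phi(X)=\sum_iV_iXV_i^*$ is a weak$^*$ continuous contraction on $\cB(\cK)$ that fixes $\cN_0'$ pointwise. Conversely, $\Phi(X)=X$ implies $XV_j=V_jX$ and $V_j^*X=XV_j^*$ for all $j$, so that $X\in\cN_0'$. Let $E(X)$ be the weak$^*$ limit of $\frac1n\sum_{k=0}^{n-1}\Phi^k(X)$ along a fixed free ultrafilter. Then $E$ is a linear contraction that fixes $\cN_0'$, and $\Phi\circ E=E$. So $E$ is a norm one projection onto $\cN_0'$. By (A), $X\mapsto JE(JXJ)J$ is a norm one projection onto $\cN_0$.
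\end{proof}

\begin{theorem}\label{thm:type}
For every monopartite or bipartite exact embezzlement protocol for $\varphi$, the algebra $Q\cN Q$ is an AFD factor with separable predual.
\begin{enumerate}
\item If $G_\varphi$ is countable, it is the unique such factor of Type $\III_\lambda$, where $\lambda=\max(G_\varphi\cap(0,1))$, and $\lambda^{m_0}+\dots+\lambda^{m_{d-1}}=1$ for some positive integers $m_i$.
\item If $G_\varphi$ is uncountable, then $G_\varphi=\bR^+$ and it is the unique such factor of Type $\III_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:centralizer} and~\ref{lem:injective} and (C), $\cN_0$ is an AFD factor on the separable space $\cK$. By Lemmas~\ref{lem:spectrum} and~\ref{lem:centralizer} and (B), its $S$-invariant is $G_\varphi\cup\{0\}$. As a nontrivial closed subgroup of $\bR^+$, the group $G_\varphi$ is either $\bR^+$ or $\lambda^{\bZ}$ with $\lambda=\max(G_\varphi\cap(0,1))$. This gives the type in both cases, and (C) gives uniqueness. If $G_\varphi=\lambda^{\bZ}$, then $\alpha_i^2=\lambda^{m_i}$ with $m_i\geq1$, and $\sum_i\lambda^{m_i}=\sum_i\alpha_i^2=1$.
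\end{proof}

\end{document}
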